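\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Theorem}{Theorem}

\def\u{{\mathbf{u}}}
\def\e{{\mathbf{e}}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Scale invariant lower bounds for heat transport in laterally heated fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Nusselt number from below for all Leray solutions of the Boussinesq equations in a box with a horizontal temperature contrast. For the side-heated cavity with no-slip walls we prove $\Nu\geq c\,\Pra\log(1+\Ra^{1/4}/\Pra)$. Heat transport is therefore unbounded at every Prandtl number, and the classical law $\Ra^{1/4}$ is a lower bound when $\Pra\gtrsim\Ra^{1/4}$. For horizontal convection, Rossby's law $\Ra^{1/5}$ is a lower bound when $\Pra\gtrsim\Ra^{1/5}$. The proofs adapt the combination of energy balance and sharp interpolation used for the Rayleigh--Taylor instability in~\cite{KMW}.
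\end{abstract}

\subsection*{Keywords.} Natural convection, horizontal convection, Nusselt number, lower bounds.

\section{Introduction}

Take a box of fluid under gravity, and impose on its walls a temperature that changes in a horizontal direction. Such a fluid cannot remain at rest, however weak the heating. Two arrangements have received most of the attention. In the \emph{side-heated cavity}, one vertical wall is hot and the opposite wall is cold. This model of a double-glazed window was analyzed by Batchelor~\cite{Batchelor} and Gill~\cite{Gill}, and it is a standard benchmark of computational fluid dynamics. In \emph{horizontal convection}, a nonuniform temperature is imposed on one horizontal wall. It was studied by Rossby~\cite{Rossby} as a model of the ocean circulation (see~\cite{HG} for a review). In both cases one asks how the heat transport, measured by the Nusselt number $\Nu$, depends on the Rayleigh number $\Ra$ and the Prandtl number $\Pra$.

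Experiments and simulations show three regimes as $\Ra$ increases. At first, conduction dominates. Then thin laminar layers form on the heated walls, and $\Nu$ grows like $\Ra^{1/4}$ in the cavity and like $\Ra^{1/5}$ in horizontal convection~\cite{Gill,Rossby,CHL}. Finally the layers become unsteady, and larger exponents have been reported~\cite{Wang}. The laminar laws thus appear to describe the least that the fluid can do. Their derivations, however, presuppose a steady flow with a boundary layer structure.

The rigorous theory of convection, from Howard~\cite{Howard} and Doering and Constantin~\cite{DC} onwards, is a theory of upper bounds. When the fluid is heated from below nothing else is possible, since the motionless state solves the equations for every $\Ra$. Lateral heating removes this obstruction. Even so, the only lower bound we know of is the conductive value of $\Nu$ (see for example~\cite{Rocha2}). It does not seem to have been known whether $\Nu$ must tend to infinity with $\Ra$ in either arrangement.

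In this paper we prove that it must in the cavity, for every Prandtl number. We also prove that both laminar laws are lower bounds for all solutions, steady or turbulent, once the Prandtl number is large enough. The method comes from the work of Kalinin, Menon and Wu~\cite{KMW} on Rayleigh--Taylor mixing, which in turn builds on Menon and Otto~\cite{MO}. There, the balance of potential energy controls the velocity. The estimate is then closed by a scale-invariant interpolation inequality, whose extremal is the expected coarse-grained profile. We use the same two steps in the opposite direction: the limited supply of energy shows that the temperature is small in a negative norm, and interpolation forces its gradient to be large.

Several other ingredients are borrowed. Interpolation between a positive and a negative norm is in the spirit of Kohn and Otto~\cite{KO}. The energy balance for horizontal convection is due to Paparella and Young~\cite{PY}. Testing the momentum equation with a fixed solenoidal field is familiar from body-forced turbulence~\cite{DF}. The use of a logarithmic cutoff with Hardy's inequality goes back to Hopf~\cite{Hopf}, and the use of enstrophy with stress-free walls to Whitehead and Doering~\cite{WD}.

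\subsection{The main model}

Let $d\in\{2,3\}$ and $\Omega=(0,L)\times(0,1)^{d-1}$. We write $x=(y,z)$, where $y\in\mathbb R^{d-1}$ is horizontal, $y_1\in(0,L)$, and $z\in(0,1)$ is vertical. The temperature $\theta$ and the velocity $\u=(v,w)$ satisfy
\begin{align}
&\theta_t+\u\cdot\nabla\theta=\Delta\theta, \label{heat}\\
&\Pra^{-1}(\u_t+\u\cdot\nabla\u)+\nabla p=\Delta\u+\Ra\,\theta\,\e_z, \qquad \nabla\cdot\u=0. \label{momentum}
\end{align}
Here $\Ra>0$ and $0<\Pra\leq\infty$. The walls are impermeable, and each is either no-slip or stress-free. The thermal boundary conditions are
\begin{align}
&\text{cavity:} && \theta=0 \text{ on } \{y_1=0\},\quad \theta=1 \text{ on } \{y_1=L\}, \label{cavity}\\
&\text{horizontal convection:} && \theta=\theta_s(y) \text{ on } \{z=1\}, \label{hc}
\end{align}
where $\theta_s$ is a nonconstant Lipschitz function with values in $[0,1]$. All other walls are insulated.

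The results may be explained informally as follows. The temperature cannot depart much from its wall value within a distance $\delta\sim1/\Nu$. Buoyancy acting on a layer of this width creates a shear of size $\Ra\,\delta$ in the cavity, and of size $\Ra\,\delta^2$ in horizontal convection. The resulting viscous dissipation is $\Ra^2\delta^3$ or $\Ra^2\delta^5$. It must be paid for by potential energy, which is supplied at a rate of order at most $\Ra\,\Nu$ or $\Ra$. Hence
\[
\Nu^4\gtrsim\Ra \quad\text{in the cavity},\qquad \Nu^5\gtrsim\Ra\quad\text{in horizontal convection}.
\]
The fluid may try to avoid this cost by balancing buoyancy with inertial stresses. This is where the Prandtl number enters.

The proofs turn this outline into estimates that assume nothing about the structure of the flow. Section~\ref{sec:balance} contains the balance laws, Section~\ref{sec:interp} the interpolation inequality, and Section~\ref{sec:proofs} combines them.

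\section{The main results}

\subsection{Bulk quantities and notation}

Integrals without limits are taken over $\Omega$, $\|\cdot\|$ is the $L^2$ norm, and $\partial_1=\partial/\partial y_1$. The constants $c,C>0$ depend only on $L$ and, in case~\eqref{hc}, on $\theta_s$. The kinetic energy, the negative of the potential energy, and the quadratic entropy are
\[
E_k=\frac1{2\Pra}\int|\u|^2,\qquad E_p=\int(z-1)\theta,\qquad H=\frac12\int\theta^2 .
\]

By a \emph{solution} we mean a global Leray solution. That is, $\theta$ and $\u$ belong to $L^2_{\rm loc}([0,\infty);H^1)$, $0\leq\theta\leq1$, the equations and boundary conditions hold in the usual weak sense, and
\begin{equation}\label{leray}
E_k(T)+\int_0^T\|\nabla\u\|^2\,dt\leq E_k(0)+\Ra\int_0^T\!\!\int w\theta\,dt\qquad\text{for all }T>0 .
\end{equation}
For $\Pra<\infty$ the velocity is weakly continuous in $L^2$. For $\Pra=\infty$ all terms containing $\Pra^{-1}$ are dropped. Leray's construction gives such a solution for all initial data with finite energy and $0\leq\theta\leq1$. Every classical solution with $0\le\theta\le1$ is of this kind.

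We define the Nusselt number as the mean entropy production,
\begin{equation}\label{nusselt}
\Nu=\liminf_{T\to\infty}\frac1T\int_0^T\|\nabla\theta\|^2\,dt .
\end{equation}
For classical solutions in the cavity, $\dot H=\int_{\{y_1=L\}}\partial_1\theta-\|\nabla\theta\|^2$, so $\Nu$ is the mean heat current through the hot wall. In horizontal convection,~\eqref{nusselt} is the definition recommended in~\cite{Rocha2}, up to a constant factor. By Dirichlet's principle, $\Nu$ is at least its conductive value:
\begin{equation}\label{conduction}
\Nu\geq 1/L\ \text{ in case~\eqref{cavity}},\qquad \Nu\geq c\ \text{ in case~\eqref{hc}}.
\end{equation}

\subsection{Uniform bounds on heat transport}

\begin{Theorem}\label{thm:cavity}
Consider the cavity~\eqref{cavity} with no-slip walls, in dimension two or three. Every solution satisfies
\begin{equation}\label{main}
\Nu\geq c\,\Pra\,\log\Big(1+\frac{\Ra^{1/4}}{\Pra}\Big),
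\end{equation}
where the right side means $c\,\Ra^{1/4}$ if $\Pra=\infty$. Moreover, for fixed $L$ and any sequence of solutions with $\Ra\to\infty$ and $\Pra/\Ra^{1/4}\to\infty$,
\begin{equation}\label{prefactor}
\liminf\frac{\Nu}{\Ra^{1/4}}\geq\frac{3^{3/4}}{2^{7/2}}=0.2014\ldots
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:hc}
Consider horizontal convection~\eqref{hc} in dimension two or three, with any combination of no-slip and stress-free walls. Every solution satisfies
\begin{equation}\label{rossby}
\Nu\geq c\,\min\{\Ra^{1/5},\Pra\}.
\end{equation}
\end{Theorem}

\begin{Remark}
At fixed $\Pra$, the right side of~\eqref{main} grows like $\log\Ra$, so $\Nu\to\infty$ uniformly over all initial data. For $\Pra\geq\Ra^{1/4}$ it is comparable to $\Ra^{1/4}$. If the thermal diffusivity tends to zero at fixed viscosity, then $\Pra$ is proportional to $\Ra$, and both~\eqref{prefactor} and Rossby's exponent in~\eqref{rossby} apply. The constant in~\eqref{prefactor} depends neither on $L$ nor on $d$.
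\end{Remark}

\subsection{A crossover at moderate Prandtl number}

The logarithm in~\eqref{main} accounts for eddies that might carry momentum to the wall through many scales. In the plane, with stress-free walls, the enstrophy balance limits such eddies. We then obtain a power law at every Prandtl number.

\begin{Theorem}\label{thm:free}
Consider the cavity~\eqref{cavity} in dimension two, with stress-free walls. Every solution satisfies
\begin{equation}\label{free}
\Nu\geq c\,\min\{\Ra^{1/4},\ \Pra^{2/5}\Ra^{3/20}\}.
\end{equation}
\end{Theorem}

\begin{Remark}
As in Theorem~\ref{thm:cavity}, the crossover occurs at $\Pra\sim\Ra^{1/4}$. We do not obtain the laminar exponents at fixed $\Pra$, and~\eqref{rossby} gives no growth in that limit. The exponents $1/4$ and $1/5$ agree with formal asymptotics and with computations, but we do not construct solutions that attain them.
\end{Remark}

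\section{The buoyancy layer and some comparisons}

\subsection{Connection with Prandtl's solution}

Prandtl~\cite{Prandtl} found an exact solution of~\eqref{heat}--\eqref{momentum} next to a heated wall in a stratified fluid. The ansatz $\theta=Sz+\vartheta(y_1)$, $\u=w(y_1)\e_z$ with $S>0$ leads to $\vartheta''=Sw$ and $w''=-\Ra\,\vartheta$. The decaying solution with $w(0)=0$ is
\[
\vartheta\propto e^{-s}\cos s,\qquad w\propto e^{-s}\sin s,\qquad s=y_1/\delta,\quad \delta^4=\frac{4}{S\,\Ra}.
\]
Both profiles are derivatives of the function
\begin{equation}\label{bstar}
b_*(s)=e^{-s}(\cos s+\sin s).
\end{equation}
Indeed $b_*'=-2e^{-s}\sin s$, $b_*''=2e^{-s}(\sin s-\cos s)$ and $b_*'''=4e^{-s}\cos s$. We record that
\begin{equation}\label{bfacts}
\begin{gathered}
b_*(0)=1,\qquad b_*'(0)=0,\qquad b_*''''=-4b_*,\\
\int_0^\infty b_*=1,\qquad\int_0^\infty b_*^2=\frac34,\qquad\int_0^\infty (b_*'')^2=1 .
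\end{gathered}
\end{equation}
This layer is the extremal of our interpolation inequality, and it determines the constant in~\eqref{prefactor}. It has the role that the rarefaction wave has in~\cite{KMW}.

\subsection{Comparison with upper bounds}

For horizontal convection, Siggers, Kerswell and Balmforth~\cite{SKB} proved an upper bound of order $\Ra^{1/3}$, whose prefactor was improved in~\cite{Rocha1}. Theorem~\ref{thm:hc} supplies a bound on the other side. Thresholds on the Prandtl number are also known for upper bounds. For heating from below, the infinite Prandtl number estimate has been extended to $\Pra\gtrsim\Ra^{1/3}$, up to logarithms~\cite{CNO}.

\subsection{Comparison with numerical data}

Gill's approximate theory for large $\Pra$ gives $\Nu\approx0.364\,\Ra^{1/4}$~\cite{Bejan}. The prefactor in~\eqref{prefactor} is within a factor of two of this value. Table~\ref{table} lists benchmark values for air in the square no-slip cavity~\cite{dVD,LQ}. They lie outside the range of $\Pra$ covered by~\eqref{prefactor}, but their size is similar.

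\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c|c|c||}\hline
$\Ra$ & $10^4$ & $10^5$ & $10^6$ & $10^7$ & $10^8$\\ \hline
$\Nu$ & $2.24$ & $4.52$ & $8.83$ & $16.5$ & $30.2$\\
$\Nu/\Ra^{1/4}$ & $0.22$ & $0.25$ & $0.28$ & $0.29$ & $0.30$\\ \hline
\end{tabular}
\caption{Computed heat transport for $d=2$, $L=1$, $\Pra=0.71$.}
\label{table}
\end{table}

\section{Balance laws for energy and entropy}\label{sec:balance}

Fix a solution. We may assume $\Nu<\infty$. Choose times $T_n\to\infty$ along which the averages in~\eqref{nusselt} converge to $\Nu$. By Jensen's inequality, the functions $T_n^{-1}\int_0^{T_n}\theta\,dt$ are bounded in $H^1$. After passing to a subsequence, they converge weakly to a function $\bar\theta$. It has the boundary values~\eqref{cavity} or~\eqref{hc}, and
\begin{equation}\label{mean}
\|\nabla\bar\theta\|^2\leq\Nu .
\end{equation}
For $f\geq0$ we write $\avg f=\limsup_{n}T_n^{-1}\int_0^{T_n}f\,dt$. This average is subadditive and obeys H\"older's inequality.

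\begin{Lemma}[Energy balance]\label{lem:energy}
We have $E_k(T_n)=O(T_n)$, and
\begin{equation}\label{diss}
\avg{\|\nabla\u\|^2}\leq
\begin{cases}
\Ra\,(\Nu+L) & \text{in case~\eqref{cavity}},\\
\Ra\,L & \text{in case~\eqref{hc}}.
\end{cases}
\end{equation}
\end{Lemma}

\begin{proof}
In case~\eqref{hc}, the function $z-1$ vanishes on the heated wall and is an admissible test function for~\eqref{heat}. The lid has measure $L$ and $0\le\theta\le1$, so
\begin{equation}\label{PY}
\dot E_p=\int w\theta-\int\partial_z\theta\geq\int w\theta-L .
\end{equation}

In case~\eqref{cavity}, let $f$ be piecewise linear on $[0,1]$ with $f(0)=f(1)=0$, let $F(\theta)=\int_0^\theta f$, and let $\zeta$ be $1$ or $z$. Then $\zeta f(\theta)$ vanishes on both heated walls. Since $\theta\u$ and $\nabla\theta$ are square integrable on bounded time intervals, we may use it as a test function and apply the chain rule in time. This gives
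\begin{equation}\label{renorm}
\frac d{dt}\int\zeta F(\theta)=\int F(\theta)\,\u\cdot\nabla\zeta-\int\nabla\zeta\cdot\nabla F(\theta)-\int\zeta f'(\theta)|\nabla\theta|^2 .
\end{equation}
For $0<\varepsilon<1/2$ put
\[
f_\varepsilon(\theta)=\min\Big\{\frac\theta\varepsilon,\,1,\,\frac{1-\theta}\varepsilon\Big\},\qquad
m_\varepsilon(\theta)=\min\Big\{\frac\theta\varepsilon,\,1\Big\}-\theta,
\]
with primitives $F_\varepsilon$ and $M_\varepsilon$ vanishing at $0$. The quantity $zf_\varepsilon'-m_\varepsilon'$ equals $1-(1-z)/\varepsilon$, $1$ and $1-z/\varepsilon$ on the intervals $(0,\varepsilon)$, $(\varepsilon,1-\varepsilon)$ and $(1-\varepsilon,1)$ respectively. It is therefore at most $1$. Also $\int\partial_zF_\varepsilon(\theta)\leq L$, because $0\leq F_\varepsilon\leq1$. Subtracting~\eqref{renorm} for $(1,m_\varepsilon)$ from~\eqref{renorm} for $(z,f_\varepsilon)$, we find
\[
\frac d{dt}\int\big(zF_\varepsilon(\theta)-M_\varepsilon(\theta)\big)\geq\int wF_\varepsilon(\theta)-L-\|\nabla\theta\|^2 .
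\]
As $\varepsilon\to0$, $F_\varepsilon\to\theta$ and $M_\varepsilon\to\theta-\theta^2/2$ uniformly. Hence, in the time-integrated sense,
\begin{equation}\label{cavbal}
\dot E_p+\dot H\geq\int w\theta-L-\|\nabla\theta\|^2 .
\end{equation}

Both $E_p$ and $H$ are bounded in time. We integrate~\eqref{PY} or~\eqref{cavbal} over $(0,T_n)$ and insert the result in~\eqref{leray}. Both claims follow.
\end{proof}

\begin{Lemma}[Momentum balance]\label{lem:momentum}
For every divergence-free $\varphi\in C_c^\infty(\Omega;\mathbb R^d)$,
\begin{equation}\label{mom}
\Ra\,\Big|\int\bar\theta\,\varphi\cdot\e_z\Big|\leq\avg{\Big|\int\nabla\u:\nabla\varphi\Big|}+\frac1\Pra\avg{\Big|\int\u\otimes\u:\nabla\varphi\Big|}.
\end{equation}
\end{Lemma}

\begin{proof}
Equation~\eqref{momentum} gives
\[
\frac1\Pra\frac d{dt}\int\u\cdot\varphi=\frac1\Pra\int\u\otimes\u:\nabla\varphi-\int\nabla\u:\nabla\varphi+\Ra\int\theta\,\varphi\cdot\e_z .
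\]
We average over $(0,T_n)$. The left side contributes $O(T_n^{-1/2})$ by Lemma~\ref{lem:energy}.
\end{proof}

In the cavity we use the test fields $\varphi_a=\partial_za\,\e_1-\partial_1a\,\e_z$, where $a\in C_c^\infty(\Omega)$. They are divergence-free and satisfy
\begin{equation}\label{phia}
\int\bar\theta\,\varphi_a\cdot\e_z=\int a\,\partial_1\bar\theta,\qquad|\nabla\varphi_a|\leq|\nabla^2a| .
\end{equation}

\begin{Lemma}[Enstrophy balance]\label{lem:enstrophy}
In the setting of Theorem~\ref{thm:free}, suppose that $\u(0)\in H^1$, and let $\omega=\partial_1w-\partial_zv$. Then, for almost every $t$, we have $\omega\in H^1_0$ and $\|\u\|_{H^2}\leq C\|\nabla\omega\|$. Moreover,
\begin{equation}\label{enstrophy}
\avg{\|\nabla\omega\|^2}\leq C\,\Ra^{3/2}\,\Nu .
\end{equation}
\end{Lemma}

\begin{proof}
Reflection across the walls turns $\u$ into a periodic solution of the two-dimensional Navier--Stokes equations (or Stokes equations) with a bounded force. Such a solution is strong. The vorticity is odd across each wall, so $\omega\in H_0^1$, and the $H^2$ estimate follows from Fourier series. The enstrophy identity reads
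\[
\frac1{2\Pra}\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2=\Ra\int\omega\,\partial_1\theta\leq\sqrt2\,\Ra\,\|\nabla\u\|\,\|\nabla\theta\| .
\]
We average it and use~\eqref{diss}. Finally, $\Nu+L\leq(1+L^2)\Nu$ by~\eqref{conduction}.
\end{proof}

\section{An interpolation inequality}\label{sec:interp}

Let $\rho(x)$ be the distance from $x$ to $\partial\Omega$. The next theorem says that a function with the boundary values~\eqref{cavity} cannot have both a small gradient and a horizontal derivative that is very small in $H^{-2}$. The parameter $\gamma$ allows for the inertial stress.

\begin{Theorem}[Interpolation]\label{thm:interp}
Let $\vartheta\in H^1(\Omega)$ have the boundary values~\eqref{cavity}. Suppose that $\alpha,\beta>0$ and $\gamma\geq0$ satisfy $\|\nabla\vartheta\|\leq\beta$ and
\begin{equation}\label{hyp}
\Big|\int a\,\partial_1\vartheta\Big|\leq\alpha\|\nabla^2a\|+\gamma\|\rho^2\nabla^2a\|_{L^\infty}\qquad\text{for all }a\in C_c^\infty(\Omega).
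\end{equation}
\begin{enumerate}
\item[(i)] There is $c\in(0,1)$, depending only on $L$, such that
\[
\alpha\beta^3\geq c\qquad\text{or}\qquad\gamma\geq c\log\frac1{\alpha\beta^3}.
\]
\item[(ii)] Along any sequence of such data with $\alpha/\beta\to0$ and $\gamma\to0$,
\[
\liminf\alpha\beta^3\geq\frac{3\sqrt3}{128}.
\]
This constant is sharp. It is approached by a pair of Prandtl layers.
\end{enumerate}
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:interp}}

The boundary values give $\int_0^L\partial_1\vartheta\,dy_1=1$ on almost every line parallel to $\e_1$. In particular,
\begin{equation}\label{signal}
\int a\,\partial_1\vartheta\geq1-\|1-a\|\,\|\nabla\vartheta\|\qquad\text{for all }a\in C_c^\infty(\Omega).
\end{equation}
Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Let $\rho_1,\dots,\rho_{2d}$ be the distances to the walls, so that $\rho=\min_j\rho_j$.

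\begin{proof}[Proof of (i)]
Let $0<\ell_1<\ell_2$ with $\Lambda=\log(\ell_2/\ell_1)\geq1$, and set
\[
a=\prod_{j=1}^{2d}\chi\Big(\frac{\log(\rho_j/\ell_1)}{\Lambda}\Big).
\]
Then $a=0$ where $\rho\leq\ell_1$, and $a=1$ where $\rho\geq\ell_2$. The $j$th factor has first and second derivatives bounded by $C/(\Lambda\rho_j)$ and $C/(\Lambda\rho_j^2)$. Hence $|\nabla^2a|\leq C/(\Lambda\rho^2)$, and
\[
\|1-a\|^2\leq C\ell_2,\qquad\|\nabla^2a\|^2\leq C\int_{\{\rho\geq\ell_1\}}\rho^{-4}\leq C\ell_1^{-3}.
\]
From~\eqref{hyp} and~\eqref{signal} we obtain
\[
1\leq C_0\big(\beta\ell_2^{1/2}+\alpha\ell_1^{-3/2}+\gamma/\Lambda\big),\qquad C_0=C_0(L).
\]
Choose $\ell_2=(4C_0\beta)^{-2}$ and $\ell_1=(4C_0\alpha)^{2/3}$. The first two terms on the right then contribute $1/4$ each, and
\[
\ell_2/\ell_1=(4C_0)^{-8/3}(\alpha\beta^3)^{-2/3}.
\]
If $\alpha\beta^3$ is below a constant depending on $L$, then $\Lambda\geq\frac12\log(1/(\alpha\beta^3))\geq1$. The choice is then admissible, and it yields $\gamma\geq\Lambda/(2C_0)$.
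\end{proof}

\begin{proof}[Proof of (ii)]
Passing to a subsequence, we may assume that $\alpha\beta^3\to m<\infty$. Put $\delta=(\alpha/\beta)^{1/2}$. Then $\delta\to0$ and
\[
\beta\delta^{1/2}=\alpha\delta^{-3/2}=(\alpha\beta^3)^{1/4}.
\]
Fix $b\in C_c^\infty([0,\infty))$ equal to $1$ near $0$. Fix also $g\in C_c^\infty((0,1)^{d-1})$ with $0\leq g\leq1$, a function of the variables other than $y_1$. For small $\delta$, the function
\[
a=g\,\Big(1-b\Big(\frac{y_1}\delta\Big)-b\Big(\frac{L-y_1}\delta\Big)\Big)
\]
belongs to $C_c^\infty(\Omega)$, and its two wall layers are disjoint. Below, the norms of $b$ are taken in $L^2(0,\infty)$, and $C'$ depends on $b$, $g$ and $L$. We have
\begin{gather*}
\int a\,\partial_1\vartheta\geq\int_{(0,1)^{d-1}}g-\sqrt2\,\beta\delta^{1/2}\|b\|,\\
\|\nabla^2a\|\leq\sqrt2\,\delta^{-3/2}\|b''\|+C'\delta^{-1/2},\qquad\|\rho^2\nabla^2a\|_{L^\infty}\leq C'.
\end{gather*}
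The last bound holds because $\rho\leq C'\delta$ wherever $\partial_1a\neq0$. We insert these estimates in~\eqref{hyp} and pass to the limit:
\[
\int_{(0,1)^{d-1}}g\leq\sqrt2\,\big(\|b\|+\|b''\|\big)\,m^{1/4}.
\]
Now let $g$ increase to $1$, and let $b$ converge in $H^2(0,\infty)$ to $b_*(\cdot/\lambda)$. This is possible because $b_*(0)=1$ and $b_*'(0)=0$. By~\eqref{bfacts}, the sum $\|b\|+\|b''\|$ tends to $(3\lambda/4)^{1/2}+\lambda^{-3/2}$. For $\lambda=12^{1/4}$ this equals $4\cdot12^{-3/8}$. Therefore
\[
m\geq\frac{12^{3/2}}{4\cdot4^4}=\frac{3\sqrt3}{128}.
\]

For sharpness, let $\delta\to0$ and define $\vartheta=\vartheta(y_1)$ and $\tau=\tau(y_1)$ by $\vartheta(0)=0$ and
\[
\vartheta'=\frac{\mu}{2\delta}\Big(b_*\Big(\frac{y_1}\delta\Big)+b_*\Big(\frac{L-y_1}\delta\Big)\Big),\qquad
\tau=-\frac{\mu\delta}{8}\Big(b_*''\Big(\frac{y_1}\delta\Big)+b_*''\Big(\frac{L-y_1}\delta\Big)\Big).
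\]
Here $\mu$ is chosen so that $\vartheta(L)=1$. By~\eqref{bfacts}, $\mu\to1$ and $\tau''=\vartheta'$. So~\eqref{hyp} holds with $\alpha=\|\tau\|$ and $\gamma=0$. With $\beta=\|\vartheta'\|$ we have $\alpha^2\sim\delta^3/32$ and $\beta^2\sim3/(8\delta)$. Thus $\alpha/\beta\to0$ and $\alpha\beta^3\to3\sqrt3/128$.
\end{proof}

\subsection{The case of a heated lid}

In horizontal convection the test field is confined to the layer $S_\delta=\Omega\cap\{z>1-\delta\}$.

\begin{Lemma}\label{lem:lid}
For each $0<\delta\leq1$ there is a divergence-free $\varphi\in C_c^\infty(\Omega;\mathbb R^d)$ with the following properties. First, $\|\nabla\varphi\|\leq C\delta^{-5/2}$. Second, every $\vartheta\in H^1(\Omega)$ with the boundary values~\eqref{hc} satisfies
\begin{equation}\label{lid1}
\int\vartheta\,\varphi\cdot\e_z\geq1-C\delta^{1/2}\|\nabla\vartheta\| .
\end{equation}
Third, every divergence-free $\u\in H^1(\Omega)$ tangent to the walls satisfies
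\begin{equation}\label{lid2}
\Big|\int\u\otimes\u:\nabla\varphi\Big|\leq C\delta^{-1}\|\nabla\u\|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\theta_s$ is not constant, there is a smooth horizontal field $G(y)$, compactly supported in the lid, with $\int\theta_s\,\nabla_y\cdot G\,dy=1$. Fix $\eta\in C_c^\infty((0,1))$ with integral $1$. With $s=(1-z)/\delta$, set
\[
\varphi=\big(\delta^{-2}\eta'(s)\,G,\ \ \delta^{-1}\eta(s)\,\nabla_y\cdot G\big).
\]
This field is divergence-free and supported in $S_\delta$. The $z$-derivative of its horizontal part is $-\delta^{-3}\eta''(s)G$. All other entries of $\nabla\varphi$ are bounded by $C\delta^{-2}$. This proves the bound on $\|\nabla\varphi\|$. Next,
\[
\int\theta_s\,\varphi\cdot\e_z=1,\qquad\|\varphi\cdot\e_z\|\leq C\delta^{-1/2},\qquad\|\vartheta-\theta_s\|_{L^2(S_\delta)}\leq\delta\|\nabla\vartheta\|,
\]
and~\eqref{lid1} follows.

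Each component of $\u$ vanishes on a pair of walls, so $\|\u\|_{H^1}\leq C\|\nabla\u\|$. The trace inequality on horizontal planes then gives $\|\u\|^2_{L^2(S_\delta)}\leq C\delta\|\nabla\u\|^2$. This proves~\eqref{lid2} for the entries of size $\delta^{-2}$. It remains to estimate
\[
I=\delta^{-3}\int w\,(v\cdot G)\,\eta''(s).
\]
In $S_\delta$ write $v=\tilde v(y)+r$, where $\tilde v$ is the average of $v$ over $1-\delta<z<1$. Since $w=0$ on the lid and $r$ has zero vertical mean,
\[
\|w\|_{L^2(S_\delta)}+\|r\|_{L^2(S_\delta)}\leq C\delta\|\nabla\u\| .
\]
So $r$ contributes at most $C\delta^{-1}\|\nabla\u\|^2$ to $I$. For the contribution of $\tilde v$, we integrate by parts in $z$, use $\partial_zw=-\nabla_y\cdot v$, and integrate by parts in $y$:
\[
\delta^{-3}\int w\,(\tilde v\cdot G)\,\eta''(s)=\delta^{-2}\int\partial_zw\,(\tilde v\cdot G)\,\eta'(s)=\delta^{-2}\int v\cdot\nabla_y(\tilde v\cdot G)\,\eta'(s).
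\]
In the last integral we may replace $v$ by $r$, because $\eta'$ has mean zero and $\tilde v$ does not depend on $z$. By Jensen's inequality, $\|\nabla_y(\tilde v\cdot G)\|_{L^2(S_\delta)}\leq C\|\u\|_{H^1}$. This term is therefore also at most $C\delta^{-1}\|\nabla\u\|^2$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:cavity}}

Since $\u$ vanishes on the walls, the one-dimensional Hardy inequality in each coordinate direction gives $\int|\u|^2/\rho^2\leq4\|\nabla\u\|^2$. We apply Lemma~\ref{lem:momentum} to $\varphi_a$ and use~\eqref{phia}:
\[
\Ra\,\Big|\int a\,\partial_1\bar\theta\Big|\leq\avg{\|\nabla\u\|^2}^{1/2}\|\nabla^2a\|+\frac4\Pra\avg{\|\nabla\u\|^2}\|\rho^2\nabla^2a\|_{L^\infty}.
\]
By~\eqref{mean} and~\eqref{diss}, the function $\bar\theta$ satisfies the hypotheses of Theorem~\ref{thm:interp} with
\begin{equation}\label{abg}
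\alpha=\Big(\frac{\Nu+L}{\Ra}\Big)^{1/2},\qquad\beta=\Nu^{1/2},\qquad\gamma=\frac{4(\Nu+L)}{\Pra}.
\end{equation}
Write $R=\Ra^{1/4}$. By~\eqref{conduction}, there is $C_1=C_1(L)\geq1$ such that
\[
\alpha\beta^3\leq C_1\Nu^2/R^2,\qquad\gamma\leq C_1\Nu/\Pra,\qquad\alpha/\beta\leq C_1/R^2 .
\]

Let $c_0=c_0(L)$ be small. If $\Nu\geq c_0R$, then~\eqref{main} holds, since $\Pra\log(1+R/\Pra)\leq R$. Suppose instead that $\Nu<c_0R$. Then $\alpha\beta^3\leq\Nu/R<c_0$, which excludes the first alternative in Theorem~\ref{thm:interp}(i). The second alternative forces $\Pra<\infty$ and gives
\[
\log\frac R\Nu\leq C\,\frac\Nu\Pra .
\]
With $N=\Nu/\Pra$, this reads $R/\Pra\leq Ne^{CN}$. Hence $1+R/\Pra\leq e^{(C+1)N}$, which is~\eqref{main}.

To prove~\eqref{prefactor}, consider a subsequence along which $\Nu/R\to n<\infty$. Then $\alpha/\beta\to0$, and $\gamma\to0$ because $\Pra/R\to\infty$. By~\eqref{abg}, $\alpha\beta^3\to n^2$. Theorem~\ref{thm:interp}(ii) gives $n^2\geq3\sqrt3/128$, that is, $n\geq3^{3/4}2^{-7/2}$. \qed

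\subsection{Proof of Theorem~\ref{thm:hc}}

We apply Lemma~\ref{lem:momentum} to the field of Lemma~\ref{lem:lid}, and use~\eqref{mean} and~\eqref{diss}. After division by $\Ra$,
\[
1\leq C\Big((\delta\,\Nu)^{1/2}+\frac1{(\Ra\,\delta^5)^{1/2}}+\frac1{\Pra\,\delta}\Big)\qquad\text{for all }0<\delta\leq1 .
\]
Take $\delta=K\max\{\Ra^{-1/5},\Pra^{-1}\}$, with the constant $K$ so large that the last two terms together contribute at most $1/2$. If $\delta\leq1$, we conclude that $\Nu\geq c/\delta$. If $\delta>1$, the same inequality follows from~\eqref{conduction}. This is~\eqref{rossby}. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

In two dimensions the energy inequality~\eqref{leray} holds from any initial time, and shifting the origin of time does not change $\Nu$. We may therefore assume $\u(0)\in H^1$. For $0<\delta\leq\min\{1,L\}$ let
\[
a=\prod_{j=1}^4\chi(2\rho_j/\delta-1),\qquad\text{so that}\quad\|1-a\|^2\leq C\delta,\quad\|\nabla a\|^2\leq C/\delta .
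\]
The curl of $\varphi_a$ is $-\Delta a$. Also $\u\cdot\nabla\u=\omega\u^\perp+\nabla|\u|^2/2$, where $\u^\perp=(-w,v)$. Integration by parts therefore gives
\begin{equation}\label{vortform}
\int\nabla\u:\nabla\varphi_a=\int\nabla\omega\cdot\nabla a,\qquad
\Big|\int\u\otimes\u:\nabla\varphi_a\Big|=\Big|\int\omega\,\u\cdot\nabla a\Big| .
\end{equation}

Let $\mathbf n_j$ be the normal to the $j$th wall, and let $S_j=\{\rho_j<\delta\}$. Then
\[
|\u\cdot\nabla a|\leq C\delta^{-1}\sum_j|\u\cdot\mathbf n_j|\,\mathbf 1_{S_j}.
\]
Both $\omega$ and $\u\cdot\mathbf n_j$ vanish on the $j$th wall. Hence $\|\omega\|_{L^2(S_j)}\leq\delta\|\nabla\omega\|$, and
\[
\|\u\cdot\mathbf n_j\|_{L^2(S_j)}\leq\delta\|\nabla\u\|_{L^2(S_j)}\leq C\delta^{3/2}\|\nabla\u\|^{1/2}\|\nabla\u\|_{H^1}^{1/2}.
\]
The last step is the multiplicative trace inequality on lines parallel to the wall. With the $H^2$ estimate of Lemma~\ref{lem:enstrophy}, we obtain
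\begin{equation}\label{inertia}
\Big|\int\omega\,\u\cdot\nabla a\Big|\leq C\delta^{3/2}\|\nabla\u\|^{1/2}\|\nabla\omega\|^{3/2}.
\end{equation}

We insert~\eqref{phia}, \eqref{signal}, \eqref{vortform} and~\eqref{inertia} in Lemma~\ref{lem:momentum}. The averages are bounded by H\"older's inequality, by~\eqref{enstrophy}, and by $\avg{\|\nabla\u\|^2}\leq C\,\Ra\,\Nu$. After division by $\Ra$,
\begin{equation}\label{final}
1\leq C\Big((\delta\,\Nu)^{1/2}+\Big(\frac{\Nu}{\delta\,\Ra^{1/2}}\Big)^{1/2}+\frac{\delta^{3/2}\Ra^{3/8}\Nu}{\Pra}\Big).
\end{equation}
Take $\delta=K\,\Nu/\Ra^{1/2}$, with $K=K(L)$ so large that the second term contributes at most $1/4$.

Let $c_0=c_0(L)$ be small. If $\Nu\geq c_0\Ra^{1/4}$, there is nothing to prove. Otherwise $\delta\,\Nu\leq Kc_0^2$. The first term in~\eqref{final} then contributes at most $1/4$, and $\delta\leq LKc_0^2\leq\min\{1,L\}$ by~\eqref{conduction}, so this choice of $\delta$ is admissible. The third term must contribute at least $1/2$. This means $\Nu^{5/2}\geq c\,\Pra\,\Ra^{3/8}$, which proves~\eqref{free}. \qed

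\end{document}
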